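# Φ₀-periodic ensemble-averaged currents at arbitrary charging energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact formula for the persistent current of rings that are equilibrated at one flux and measured at another while one quantum number stays frozen. It shows that Φ₀-periodic oscillations survive ensemble averaging for interacting electrons at any temperature. When the charge is frozen, it extends the reduction factor Δ/(Δ+2E_Q) of Kamenev and Gefen to the Coulomb blockade regime, with an explicit error bound. When the spin polarization is frozen, the reduction is absent. For a disordered many-channel ring we prove that the first harmonic is at least as large as perturbation theory predicts.

## I. Introduction

The persistent current of a normal ring is periodic in the Aharonov–Bohm flux Φ, with period Φ₀. The odd harmonics have random signs, so the average over many rings ordinarily has period Φ₀/2 [1,2].

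Kamenev and Gefen found an exception [3,4]. In their grand canonical–canonical (GC–C) ensemble, each ring equilibrates with a reservoir at flux $\bar\Phi$ and temperature $\bar T$. It is then disconnected and measured at $\Phi$ and $T$. According to Ref. [4], the part of the average current that depends on the preparation flux is

$$
\frac{\Delta^2}{\Delta+2E_Q}\,\frac{\partial}{\partial\Phi}\big\langle N_T(\Phi)\,N_{\bar T}(\bar\Phi)\big\rangle , \tag{1}
$$

and it contains odd harmonics. Here $\Delta$ is the mean level spacing, $E_Q$ is the charging energy, $N_T$ is the grand canonical number of free electrons, and $\langle\dots\rangle$ is the disorder average.

Equation (1) rests on a first-order expansion in the shift of the chemical potential, and on a saddle point that requires $E_Q\ll\bar T$. For Coulomb blockade, $E_Q\gg\bar T$, Ref. [4] gives only a qualitative argument. It concludes that the effect is observable only if $E_Q$ is not much larger than $\Delta$.

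Later work developed systematic expansions of canonical averages [5] and treated the charging energy of an equilibrium ring [6]. Both papers use Shklovskii's observation [7] that a reservoir selects a particle number with probability proportional to the gap above the last filled level. We know of no nonperturbative treatment of Eq. (1).

We obtain four results.

(1) For $T=\bar T>0$ and any interaction, the preparation-dependent current integrated over half a flux quantum has the same sign in every sample, Eq. (9). No averaging can cancel it.

(2) The charging energy enters through the compressibility, with a remainder bounded in Eq. (14). For random offset charges this establishes the factor $\Delta/(\Delta+2E_Q)$ under Coulomb blockade, where the remainder is exponentially small.

(3) The requirement $E_Q\lesssim\Delta$ can be dropped. Isolated rings with slow spin relaxation in a Zeeman field carry a Φ₀-periodic average current that does not depend on $E_Q$. The sum rule (19) equates its total weight to that of the GC–C current at $E_Q=0$.

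(4) In a microscopic model of a disordered ring, at zero temperature, we bound both signals from below, Eq. (24). The spin signal is at least of order $\Delta/\Phi_0$.

Perturbation theory is used only for comparison and for the estimates of Sec. V B. We set $\hbar=k_B=c=1$ and $\phi=\Phi/\Phi_0$.

## II. Exact form of the GC–C current

Consider a ring with a finite-dimensional Hilbert space and arbitrary disorder and interactions. Its Hamiltonian has period 1 in $\phi$ and conserves a quantity $Q$ that takes consecutive integer values, labelled $0,1,\dots$. Let $F_q(\phi,T)$ be the free energy of the sector $Q=q$. Preparation in a field $\lambda$ conjugate to $Q$ gives the probabilities

$$
P(q)\propto\exp\{-[F_q(\bar\phi,\bar T)-\lambda q]/\bar T\}. \tag{2}
$$

During the measurement $Q$ is frozen and all other degrees of freedom equilibrate, so

$$
I_\lambda(\phi|\bar\phi)=-\sum_q P(q)\,\partial_\Phi F_q(\phi,T). \tag{3}
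$$

In the GC–C ensemble $Q$ is the particle number. Then $\lambda=\bar\mu+2E_QN_0$, where $\bar\mu$ is the reservoir potential and $N_0$ is the offset charge. We average over $\lambda$ with a weight $p(\lambda)\ge0$ that is independent of the disorder. The choice $p\equiv1$ gives the signal integrated over $\lambda$.

The quantity of interest is half the difference between two runs,

$$
J(\phi|\bar\phi)=\tfrac12\int d\lambda\,p(\lambda)\left[I_\lambda(\phi|\bar\phi)-I_\lambda(\phi|\bar\phi+\tfrac12)\right]. \tag{4}
$$

Suppose the disorder ensemble is invariant under a shift of the flux by $\Phi_0/2$, which is the symmetry behind period halving. Then $\langle I_\lambda(\phi|\bar\phi+\frac12)\rangle=\langle I_\lambda(\phi+\frac12|\bar\phi)\rangle$, and $\langle J\rangle$ is exactly the sum of the odd harmonics of the average current. The derivations in this section and the next hold for each sample and do not use this symmetry.

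Introduce the addition energies $\mu_q=F_q-F_{q-1}$, and define

$$
v_q=\partial_\Phi\mu_q(\phi,T),\qquad
u_q=\tfrac12\left[\mu_q(\bar\phi,\bar T)-\mu_q(\bar\phi+\tfrac12,\bar T)\right]. \tag{5}
$$

Let $\chi_q$ be the indicator of $Q\ge q$, and let $G_q$ be its mean under (2). Then $I_\lambda=-\partial_\Phi F_0-\sum_qv_qG_q$. The weight (2) is proportional to $\exp[-\sum_r(\mu_r-\lambda)\chi_r/\bar T]$, so

$$
\frac{\partial G_q}{\partial\mu_r}=-\frac{C_{qr}}{\bar T},\qquad
\frac{\partial G_q}{\partial\lambda}=\sum_r\frac{C_{qr}}{\bar T}. \tag{6}
$$

Here $C_{qr}=\mathrm{Cov}(\chi_q,\chi_r)$ is Hoeffding's covariance kernel [8]. For $q\le r$ it equals $(1-G_q)G_r$, which is positive.

Now interpolate linearly between the addition energies at $\bar\phi+\frac12$ (parameter $s=0$) and those at $\bar\phi$ ($s=1$). Along this line $d\mu_r/ds=2u_r$. Integrating Eq. (6) gives

$$
J=\sum_{q,r}v_qK_{qr}u_r,\qquad
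K_{qr}=\frac1{\bar T}\int_0^1ds\int d\lambda\,p(\lambda)\,C_{qr}. \tag{7}
$$

The matrix $K$ is symmetric and has positive entries. It is positive definite, because no nontrivial combination of the $\chi_q$ is constant. Its row sums and their total are

$$
p_q=\sum_rK_{qr}=\int_0^1ds\int d\lambda\,p(\lambda)\,\partial_\lambda G_q,\qquad
\kappa=\sum_qp_q . \tag{8}
$$

As $\lambda$ grows, $G_q$ rises from 0 to 1. Thus $p_q$ is an average of $p$ over the $q$th Coulomb peak. Since $\sum_qG_q$ is the mean of $Q$, $\kappa$ is the averaged compressibility.

Set $T=\bar T$. The integral of $v_q$ from $\bar\Phi$ to $\bar\Phi+\Phi_0/2$ is then $-2u_q$. Hence

$$
\int_{\bar\Phi}^{\bar\Phi+\Phi_0/2}\! J\,d\Phi=-2\sum_{q,r}u_qK_{qr}u_r
=-\frac T2\int d\lambda\,p\sum_q\,[P(q)-P'(q)]\ln\frac{P(q)}{P'(q)}, \tag{9}
$$

where $P'$ is the distribution (2) at $\bar\phi+\frac12$. The second form follows directly from Eqs. (3) and (4), since $F_q(\bar\phi+\frac12)-F_q(\bar\phi)=T\ln[P(q)/P'(q)]$ up to a constant. It is an instance of the known relation between dissipated work and relative entropy [9].

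The integral (9) is strictly negative unless all $u_q$ vanish. In contrast, a Φ₀/2-periodic current that derives from a periodic free energy integrates to zero over this interval. So if $u\neq0$ in a nonzero fraction of the samples, at least one of the two runs has odd harmonics after averaging. Under the half-flux symmetry both runs have them.

For example, take a tight-binding ring with negative real hopping, any site disorder, any two-body interaction, and $\bar\phi=0$. The one-particle partition function is a sum of positive terms over closed paths. At $\phi=\frac12$ the paths with odd winding number change sign, so $u_1\ne0$ in every sample.

## III. Dependence on the charging energy

Using the symmetry of $K$ and its row sums, we rewrite Eq. (7) as

$$
J=\sum_qp_qv_qu_q-R,\qquad R=\sum_{q<r}K_{qr}(v_r-v_q)(u_r-u_q). \tag{10}
$$

To bound $R$, assume that $\mu_{q+1}-\mu_q\ge U>0$ for all $q$ at both preparation fluxes. The same inequality then holds along the interpolation.

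This assumption covers the model of Ref. [4], which has independent electrons and a charging energy. There $\mu_q=\mu_q^0+(2q-1)E_Q$, where $\mu_q^0$ refers to free electrons. The free canonical partition functions are the elementary symmetric polynomials in $e^{-\epsilon_n/\bar T}$, with $\epsilon_n$ the single-particle levels. Newton's inequalities therefore give $\mu^0_{q+1}>\mu^0_q$, and we may take $U\ge2E_Q$. In this model $u_q$ and $v_q$ do not depend on $E_Q$.

Fix $s$ and $\lambda$. Draw $Q$ and $Q'$ independently from the corresponding distribution $P$, and put $D=|Q-Q'|$. We have

$$
C_{qr}=\tfrac12\,\mathbb E[(\chi_q-\chi_q')(\chi_r-\chi_r')].
$$

The product equals 1 when both $q$ and $r$ lie among the $D$ integers in $(\min(Q,Q'),\max(Q,Q')]$, and it vanishes otherwise. Summing over $q$ and $r$ gives

$$
\sum_{q,r}C_{qr}=\tfrac12\,\mathbb E D^2,\qquad
\sum_{q<r}(r-q)^2C_{qr}=\tfrac1{24}\,\mathbb E[D^2(D^2-1)]. \tag{11}
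$$

For $d\ge1$ the probability that $D=d$ is $2\rho_d$, where $\rho_d=\sum_aP(a)P(a+d)$. Put $x=U/2\bar T$. Equation (2) gives

$$
\frac{P(a)P(a+d+1)}{P(a+1)P(a+d)}=e^{-(\mu_{a+d+1}-\mu_{a+1})/\bar T}\le e^{-2dx}.
$$

It follows that $P(a)P(a+d+1)$ is at most $e^{-dx}$ times the geometric mean of $P(a)P(a+d)$ and $P(a+1)P(a+d+1)$. Replacing the geometric mean by the arithmetic mean and summing over $a$, we obtain

$$
e^{dx}\rho_{d+1}\le\rho_d . \tag{12}
$$

Multiply Eq. (12) by $g_d=1^2+\dots+d^2$ and sum over $d\ge1$. After a shift of the index,

$$
\sum_{d\ge2}g_{d-1}\left(e^{(d-1)x}-1\right)\rho_d\le\sum_{d\ge1}d^2\rho_d .
$$

We have $e^{(d-1)x}-1\ge(d-1)(e^x-1)$. We also have $(d-1)g_{d-1}\ge d^2(d^2-1)/12$, which for $d\ge2$ is equivalent to $(3d-1)(d-2)\ge0$. Hence

$$
\mathbb E[D^2(D^2-1)]\le \frac{12\,\mathbb ED^2}{e^x-1}.
$$

Inserting this in Eq. (11) and integrating over $s$ and $\lambda$, we find

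$$
\sum_{q<r}(r-q)^2K_{qr}\le\frac{\kappa}{e^{U/2\bar T}-1}. \tag{13}
$$

Define the weights $w_j=\sum_{q\le j<r}(r-q)K_{qr}$. Their sum is the left side of Eq. (13). For a sequence $y$, let $\|\nabla y\|$ be the root mean square of $y_{j+1}-y_j$ with these weights. It is at most the largest increment of $y$.

Since $(y_r-y_q)^2\le(r-q)\sum_{q\le j<r}(y_{j+1}-y_j)^2$, we have

$$
\sum_{q<r}K_{qr}(y_r-y_q)^2\le\|\nabla y\|^2\sum_jw_j .
$$

The Cauchy–Schwarz inequality applied to $R$ now gives our main result,

$$
\boxed{\;\Big|\,J-\kappa\,\overline{vu}\,\Big|\;\le\;\kappa\,\frac{\|\nabla v\|\,\|\nabla u\|}{e^{U/2\bar T}-1}\;} \tag{14}
$$

The bar denotes the mean over $q$ with weights $p_q/\kappa$. For independent electrons with a charging energy, the denominator is at least $e^{E_Q/\bar T}-1$.

At $\bar T=0$ there is no remainder, provided $\mu_q$ is nondecreasing in $q$. In that case $G_q=\theta(\lambda-\mu_q)$, and Eq. (4) gives directly

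$$
J=\sum_qp_qv_qu_q, \tag{15}
$$

where $p_q$ is the mean of $p$ between $\mu_q(\bar\phi)$ and $\mu_q(\bar\phi+\frac12)$.

Random offset charges correspond to a weight $p$ that is constant on a window containing many Coulomb peaks. By Eq. (8), $\kappa$ is then the number of electrons added across the window divided by its width. Apart from the end corrections of the window, and the remainder in Eq. (14),

$$
J=\frac{\overline{vu}}{\Delta+2E_Q}. \tag{16}
$$

Here $\Delta$ is the mean spacing of the $\mu_q^0$ in the window, and the bar is their unweighted mean. Replacing the shift of $\mu_q^0$ by its first-order value $-\Delta\,\delta N$ recovers the odd harmonics of Eq. (1). We add three remarks.

(i) Equation (16) needs neither the saddle point nor the expansion of the chemical potential. The remainder is exponentially small for $E_Q\gg\bar T$. At higher temperature it is small when $u$ and $v$ vary little over $(\bar T/U)^{1/2}$ levels. The derivation works for any two preparation fluxes, so it also determines how the even harmonics depend on $\bar\phi$.

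(ii) Under blockade the average over $\lambda$ is essential. At $\bar T=0$ and fixed $\lambda$,

$$
J=-\tfrac12\sum_qv_q\left[\theta\big(\lambda-\mu_q(\bar\phi)\big)-\theta\big(\lambda-\mu_q(\bar\phi+\tfrac12)\big)\right].
$$

This vanishes inside a Coulomb valley. At a fixed detuning from a peak, only one term contributes once $E_Q$ is large, and that term does not depend on $E_Q$. Equation (1) describes neither case.

(iii) Setting $v=u$ in Eq. (10) shows that $0\le K\le\mathrm{diag}(p_q)$ as quadratic forms. Therefore

$$
|J|\le\kappa\,\big(\overline{v^2}\;\overline{u^2}\big)^{1/2} \tag{17}
$$

for all temperatures and interactions. With frozen charge and random offsets, the small factor $\kappa$ cannot be avoided. To remove it we freeze a neutral quantity.

## IV. Freezing the spin

Let each ring be permanently isolated, with $N$ electrons, and apply a Zeeman term $-E_ZS_z$. During preparation, wait long enough for $S_z$ to relax. Then vary the flux quickly compared with spin relaxation, but slowly compared with orbital relaxation. This resembles the freezing of level occupations in the dynamic response of rings [3,10], except that only one number has to be conserved.

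This is the setting of Sec. II with $Q=N_\uparrow$ and $\lambda=E_Z$. The term $E_Q(N-N_0)^2$ is now a constant. It cancels from Eqs. (2) and (3), whatever other spin-conserving interactions are present. Thus $J$ is independent of $E_Q$ and of the offset charge, and the sign theorem (9) still holds.

For independent electrons, let there be $M$ orbital levels with mean spacing $\Delta$. Let $F_k^0$, $\mu_k^0$, $u_k$ and $v_k$ refer to one spin direction. The sector $N_\uparrow=k$ has free energy $F_k^0+F_{N-k}^0$, up to a constant. Its addition energy is

$$
\mu_k^0-\mu_l^0,\qquad l=N+1-k .
$$

This increases with $k$, and its mean spacing is $2\Delta$. Equation (10) becomes

$$
J_N^{\rm spin}=\sum_kp_k\,(v_k-v_l)(u_k-u_l)-R . \tag{18}
$$

The remainder obeys the bound in Eq. (14) and vanishes at $\bar T=0$. For a flat window of Zeeman energies, $\kappa=1/(2\Delta)$ replaces $1/(\Delta+2E_Q)$.

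Take $\bar T=0$, any $T$, and $p\equiv1$. As $N$ runs over all fillings, each pair $(k,l)$ with $1\le k,l\le M$ occurs exactly once. Moreover $\sum_k\mu_k^0$ is the trace of the one-particle Hamiltonian. The flux enters only the hopping amplitudes, so this trace is flux independent and $\sum_kv_k=\sum_ku_k=0$. The cross terms in Eq. (18) therefore cancel, leaving

$$
\frac1{2M}\sum_{N=0}^{2M-1}J_N^{\rm spin}=\sum_{k=1}^Mv_ku_k=J^{\rm charge}. \tag{19}
$$

Here $J^{\rm charge}$ is the integrated signal (15) for spinless electrons with the same levels. The identity holds in every sample.

The two protocols thus have the same total weight. The charge signal is spread over a range $M(\Delta+2E_Q)$ of $\lambda$. The spin signal is confined to $|E_Z|\le M\Delta$, however large $E_Q$ is.

## V. Magnitude of the signal

### A. A disordered many-channel ring

It remains to show that the sum in Eq. (19) has a substantial disorder average. We use Wegner's orbital model [11] at $T=\bar T=0$.

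The ring has $L\ge3$ sites with $n$ orbitals each, so $M=nL$. The one-particle Hamiltonian $H$ is a complex Hermitian Gaussian matrix. Its entries are independent up to Hermiticity, have zero mean, and have uniformly distributed phases off the diagonal. An entry connecting sites $x$ and $y$ has variance $S_{xy}/n$, where $S_{xy}=1/3$ for equal or neighbouring sites and $S_{xy}=0$ otherwise. The flux multiplies the block of one bond by $e^{2\pi i\phi}$, and its adjoint by $e^{-2\pi i\phi}$. We let $n\to\infty$ at fixed $L$.

The disorder ensemble is invariant under every shift of the flux. All equilibrium currents therefore average to zero, and different flux harmonics of a level are uncorrelated.

Let $\epsilon_k(\phi)$ be the ordered levels, and put $b_k=\int_0^1\epsilon_k(\phi)e^{-2\pi i\phi}d\phi$. The first harmonic of $\langle\sum_kv_ku_k\rangle$ is

$$
-\frac{4\pi}{\Phi_0}\,A\,\sin2\pi(\phi-\bar\phi),\qquad A=\sum_k\langle|b_k|^2\rangle . \tag{20}
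$$

We prove that, for every $L\ge3$,

$$
\liminf_{n\to\infty}MA\ge1 . \tag{21}
$$

The proof compares the $b_k$ with traces of polynomials in $H$, whose correlations can be computed.

*Step 1: traces in terms of levels.* We use eigenvalue rigidity (Ref. [12], Corollary 1.11). It applies to Hermitian matrices with independent centred entries and bounded normalized moments, under three conditions:

- the variances are $O(1/M)$;
- some fixed power of the variance matrix has all entries at least $\mathrm{const}/M$;
- the solution of the self-consistent equation is bounded.

All three hold here, and the solution is that of the semicircle law on $[-2,2]$. Let $\gamma_k$ be the $k/M$ quantile of this law. The result implies that $\max_k|\epsilon_k-\gamma_k|\le M^{-0.55}$, except with a probability smaller than any power of $1/M$.

Define the Chebyshev polynomials by $f_j(2\cos t)=2\cos jt$, and put

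$$
Y_j=\int_0^1\mathrm{Tr}f_j(H(\phi))\,e^{-2\pi i\phi}\,d\phi .
$$

Expand $f_j(\epsilon_k)$ about $\gamma_k$. The constant terms integrate to zero, and the second-order terms sum to $O(M^{-0.1})$. The exceptional event is negligible, because all moments of $\|H\|$ grow at most polynomially with $M$. Thus, in mean square,

$$
Y_j=\sum_kf_j'(\gamma_k)\,b_k+o(1). \tag{22}
$$

*Step 2: variance of the traces.* Apply Wick's theorem to the covariance of $\mathrm{Tr}H(\phi)^\alpha$ and $\mathrm{Tr}H(\bar\phi)^\beta$. Planar pairings on an annulus contribute at order $n^0$, and all other pairings vanish as $n\to\infty$. The number of planar pairings with $j\ge1$ lines joining the two traces is [13]

$$
j\binom{\alpha}{(\alpha-j)/2}\binom{\beta}{(\beta-j)/2}.
$$

Each face of such a diagram carries a site label. The faces form one cycle of length $j$, with trees attached. The lines dual to the trees join a trace to itself and carry no phase. They sum to 1, since $\sum_yS_{xy}=1$.

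The cycle gives $\mathrm{Tr}\,S(\vartheta)^j$. Here $\vartheta=2\pi(\phi-\bar\phi)$, and $S(\vartheta)$ is $S$ with the phases $e^{\pm i\vartheta}$ on the flux-carrying bond.

Up to a constant, $z^\alpha=\sum_{j\ge1}\binom{\alpha}{(\alpha-j)/2}f_j(z)$. The covariance of $\mathrm{Tr}f_j$ at the two fluxes therefore tends to $j\,\mathrm{Tr}\,S(\vartheta)^j$. Since $\langle Y_j\rangle=0$,

$$
\langle|Y_j|^2\rangle\to j\,\tau_j , \tag{23}
$$

where $\tau_j\ge0$ is the coefficient of $e^{i\vartheta}$ in $\mathrm{Tr}\,S(\vartheta)^j$.

*Step 3: Bessel's inequality.* With energy $2\cos t$, the semicircle measure is $(2/\pi)\sin^2t\,dt$, and $f_j'=j\sin jt/\sin t$. The vectors with components $f_j'(\gamma_k)/(j\sqrt M)$, for $j\le j_0$, therefore become orthonormal as $n\to\infty$. Bessel's inequality, with Eqs. (22) and (23), gives

$$
\liminf_{n\to\infty} MA\ge\sum_{j\le j_0}\frac{\tau_j}{j}\qquad\text{for every } j_0 .
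$$

*Step 4: the sum over $j$.* For $0<z<1$, the series $\sum_jz^j\tau_j/j$ is the coefficient of $e^{i\vartheta}$ in $-\ln\det[1-zS(\vartheta)]$. Let $z\to1$. The series converges monotonically. The Fourier integral converges by domination, since the limiting singularity at $\vartheta=0$ is only logarithmic.

The eigenvalues of $1-S(\vartheta)$ are $\frac23\{1-\cos[(\vartheta+2\pi m)/L]\}$ for $m=1,\dots,L$. Their product is $3^{-L}(2-2\cos\vartheta)$. Since

$$
-\ln(2-2\cos\vartheta)=\sum_{m\ne0}\frac{e^{im\vartheta}}{|m|},
$$

we obtain $\sum_j\tau_j/j=1$. This proves Eq. (21).

Perturbation theory gives $\langle|b_k|^2\rangle=\Delta_k^2/2\pi^2$, with $\Delta_k$ the local level spacing. Summed over the semicircle, this is exactly $1/M$. The true signal is therefore asymptotically at least the perturbative one.

Now put $\Delta=4/M$, and use flat normalized windows that just cover the spectrum. For the charge protocol the width is $M(\Delta+2E_Q)$. For the spin protocol the width is 8, and we also average over $N$. By Eqs. (19)–(21), the amplitudes of the first harmonic satisfy

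$$
I_1^{\rm charge}\ge[1-o(1)]\,\frac{\pi}{4}\,\frac{\Delta}{\Phi_0}\,\frac{\Delta}{\Delta+2E_Q},\qquad
I_1^{\rm spin}\ge[1-o(1)]\,\frac{\pi}{8}\,\frac{\Delta}{\Phi_0}, \tag{24}
$$

uniformly in $E_Q\ge0$.

### B. How large a Zeeman field is needed

This subsection gives a leading-order estimate, not a proof. Consider a diffusive ring with time-reversal symmetry and Thouless energy $E_c\gg\Delta$. As in Ref. [4], we set $\delta\mu^0=-\Delta\,\delta N$ and use the diffuson–cooperon correlator [14]. Its flux-dependent part is

$$
\langle\delta N_T(E,\phi)\,\delta N_{\bar T}(E+\omega,\bar\phi)\rangle=\frac2{\pi^2}\sum_{m\ge1}\frac{c_m(\omega)}m\cos2\pi m\phi\,\cos2\pi m\bar\phi ,
$$

where

$$
c_m(\omega)=\int_0^\infty\frac{m\,dt}{\sqrt{4\pi E_ct^3}}\;e^{-m^2/4E_ct}\cos\omega t\;\frac{\pi Tt}{\sinh\pi Tt}\,\frac{\pi\bar Tt}{\sinh\pi\bar Tt}.
$$

The levels $k$ and $l$ in Eq. (18) are separated by $E_Z$. Averaging $E_Z$ over a window wide compared with $\Delta$ but narrow compared with $E_c$, and neglecting $R$, we find

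$$
\langle J^{\rm spin}\rangle\simeq-\frac{4\Delta}{\pi\Phi_0}\sum_{m\ \rm odd}\left[c_m(0)-c_m(E_Z)\right]\sin2\pi m\phi\,\cos2\pi m\bar\phi . \tag{25}
$$

The charge protocol gives the same expression with the bracket replaced by $c_m(0)\,\Delta/(\Delta+2E_Q)$.

At zero temperature the bracket equals $1-e^{-my}\cos my$, where $y=\sqrt{E_Z/2E_c}$. The first harmonic therefore reaches the full $E_Q=0$ amplitude at $E_Z=\pi^2E_c/2$. At that field it exceeds the charge signal by the factor $1+2E_Q/\Delta$.

The protocol requires $S_z$ to be conserved during the flux sweep, including at crossings of levels with opposite spin. It therefore calls for weak spin–orbit coupling and few magnetic impurities. We have not assessed particular materials.

## VI. Conclusion

The survival of Φ₀-periodic oscillations under ensemble averaging follows from a positivity property of each sample, Eq. (9), which holds for any interaction. When the charge is frozen and offset charges are random, the factor $\Delta/(\Delta+2E_Q)$ remains valid throughout the Coulomb blockade regime, and Eq. (17) shows that it cannot be avoided. Freezing the spin removes this factor.

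Of the two conditions stated in Ref. [4], the condition $T,\bar T\lesssim E_c$ for a sizeable signal remains. The condition $E_Q\lesssim\Delta$ can be replaced by slow spin relaxation and a Zeeman energy of a few $E_c$.
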